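\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Ann}{Ann}

\begin{document}

\title[Hemispheres and the cohomology of polygon spaces]{Hemispheres and the cohomology of moduli spaces of polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M(r)$ be the moduli space of polygons in $\R^3$ with generic side lengths $r\in\R^n_+$. We give a short proof that $H^*(M(r),\C)$ is generated by the Chern classes attached to the $n$ edges, and that the relations among them are the differential operators which annihilate the volume polynomial. This presentation is due to Mandini. The proof rests on cutting one explicit open set into convex cells of even dimension. It uses no wall-crossing, toric varieties, Morse theory or equivariant cohomology.
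\end{abstract}

\maketitle

\section{Introduction}

Fix $n\geq 3$ and a lengths vector $r=(r_1,\ldots,r_n)\in\R^n_+$. A polygon in $\R^3$ with these side lengths is determined, up to translation, by the directions $u_1,\ldots,u_n\in S^2$ of its edges. The moduli space of such polygons is
$$M(r)=\Big\{u\in (S^2)^n \;\Big|\; \sum_i r_iu_i=0\Big\}\Big/SO(3).$$
For generic $r$ it is a closed symplectic manifold of dimension $2n-6$, see Klyachko \cite{Kl} and Kapovich and Millson \cite{KM}. The planes normal to the $i$-th edge form a complex line bundle over $M(r)$, whose first Chern class we call $c_i$. The main theorem of Mandini \cite{M} states that $x_i\mapsto c_i$ induces an isomorphism
\begin{equation}\label{main}
\C[x_1,\ldots,x_n]/\Ann(\vol M(r))\;\simeq\; H^*(M(r),\C),
\end{equation}
where $x_i$ acts on the symplectic volume as $\partial/\partial r_i$.

Guillemin and Sternberg \cite{GS} observed that such a presentation follows from the Duistermaat--Heckman Theorem once the $c_i$ are known to generate. Generation is therefore the real content of \eqref{main}, and several proofs of it exist. The one in \cite{M} starts from a toric case, describes the flip that occurs at each wall, and follows the cohomology through it with the Decomposition Theorem; Paksoy \cite{P} also argues by wall-crossing. Hausmann and Knutson \cite{HK} had earlier embedded $M(r)$ in a toric manifold and combined Danilov's theorem with Morse--Bott theory. One can also invoke Kirwan's surjectivity theorem \cite{Ki}, as Goldin does \cite{Go}; the work is then done by equivariant Morse theory for the norm square of the moment map. Finally, geometric invariant theory identifies $M(r)$ with a moduli space of quiver representations, to which the theorem of King and Walter \cite{KW} applies, see \cite{FR}.

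Our proof needs only the basic exact sequences and dualities of ordinary cohomology. The polygons whose last edge points north form a circle bundle $\pi\colon A\to M(r)$, and $A$ lies in a product $X$ of $n-1$ spheres. A bundle of open hemispheres over $X\setminus A$ splits into convex cells of even dimension. It follows that every even class on $A$ extends to $X$, and so is a polynomial in the $\pi^*c_i$. Poincar\'e duality then forces $\pi^*$ to vanish in odd degrees. Hence the $c_i$ generate $H^*(M(r),\C)$ modulo $\ker\pi^*=(c_n)$, and therefore they generate.

The closest earlier argument is that of Farber, Hausmann and Sch\"utz \cite{FHS}, who study $A$ for its own sake under the name of chain space (see also \cite{FF}). They compute the homology of $X\setminus A$ from the Morse function $-|\sum r_iu_i|^2$ and deduce that even classes extend to $X$. The statement of Proposition \ref{extend} is thus theirs, and the idea of getting surjectivity from a complement without odd cohomology is already in \cite[Section 3]{HK}. What we add is the cell decomposition, which removes the Morse theory and its index computation, and the short passage from $A$ to $M(r)$, which needs no prior knowledge of the cohomology of $M(r)$.

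Section \ref{setup} fixes the notation. Section \ref{volsec} derives the closed formula for the volume, which makes \eqref{main} explicit but is not needed to prove it. The cells are constructed in Section \ref{cells}, and \eqref{main} is proved in Section \ref{coho} as Theorem \ref{final}.

\section{The Moduli Space of Polygons}\label{setup}

For $I\subseteq\{1,\ldots,n\}$ put
$$\eps_I(r)=\sum_{i\in I}r_i-\sum_{i\notin I}r_i,$$
and call $I$ \emph{long} if $\eps_I(r)>0$. We assume throughout that $r$ is \emph{generic}, that is, no $\eps_I(r)$ is zero. The connected components of the set of generic vectors are open convex cones, called \emph{chambers}.

Let $\sigma$ be the area form of the unit sphere, and give $(S^2)^n$ the symplectic form $\omega=\sum r_i\,u_i^*\sigma$. The diagonal action of $SO(3)$ has moment map $\mu(u)=\sum r_iu_i$. By genericity, at a point of $Z=\mu^{-1}(0)$ the $u_i$ are not all collinear. So the stabilizer of this point is trivial, and the image $\sum u_i^\perp$ of $d\mu$ is $\R^3$. Hence $M(r)=Z/SO(3)$ is a closed manifold of dimension $2n-6$, possibly empty. It is oriented by the reduced symplectic form $\omega_r$, whose pullback to $Z$ is $\omega|_Z$, and its volume is $\int_{M(r)}\exp(\omega_r)$.

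The plane $u_i^\perp=T_{u_i}S^2$ has the complex structure $a\mapsto u_i\times a$. These planes descend to a complex line bundle $L_i\to M(r)$, and we set $c_i=c_1(L_i)$.

\begin{remark}
In \cite{M} the Chern classes are introduced through the description of $M(r)$ as a torus quotient of $Gr(2,n)$. In Section 5.2 there, they are identified with the classes of the Hopf fibrations over the $n$ edges and compared with those of \cite{HK}. Since $TS^2\simeq\mathcal O(2)$, each of these conventions agrees with ours up to a nonzero factor independent of $i$. Such a factor does not affect \eqref{main}, because the ideal is homogeneous.
\end{remark}

Let $N=(0,0,1)$ and
$$X=\{u\in(S^2)^n\mid u_n=N\}\simeq (S^2)^{n-1},\qquad A=X\cap Z.$$
Fix a unit vector $a_0\perp N$. As $SO(3)$ acts simply transitively on orthonormal pairs, the map $u\mapsto[u,a_0]$ identifies $A$ with the unit circle bundle of $L_n$. So $A$ is a closed orientable manifold of dimension $2n-5$, and the projection $\pi\colon A\to M(r)$ is an oriented circle bundle with Euler class $c_n$. By construction,
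\begin{equation}\label{restr}
\pi^*c_i=u_i^*c_1(TS^2)\big|_A .
\end{equation}

Cohomology has complex coefficients, and $H^*_c$ denotes cohomology with compact supports. Besides the K\"unneth formula and Poincar\'e duality, we use three standard facts \cite{BT,Iv}.
\begin{itemize}
\item[(a)] If $F$ is closed in a locally compact space $Y$, there is an exact sequence
$$H^k_c(Y\setminus F)\to H^k_c(Y)\to H^k_c(F)\to H^{k+1}_c(Y\setminus F).$$
\item[(b)] (Thom) If $E$ is an oriented real plane bundle over a manifold $B$, then $H^{k+2}_c(E)\simeq H^k_c(B)$.
\item[(c)] (Gysin) The kernel of the pullback to an oriented circle bundle is the ideal generated by its Euler class.
\end{itemize}

\section{The Symplectic Volume}\label{volsec}

The following formula is due to Takakura \cite{Ta} and Khoi \cite{Kh}, and is proved in \cite{M} by equivariant localization. We obtain it from the classical computation of the density of a random flight, see Treloar \cite{Tr} and, for the link with polygon spaces, Cantarella and Shonkwiler \cite{CS}.

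\begin{theorem}\label{volume}
For generic $r\in\R^n_+$,
$$\vol M(r)=-\frac{(2\pi)^{n-3}}{2(n-3)!}\sum_{I\ \mathrm{long}}(-1)^{n-|I|}\,\eps_I(r)^{n-3}.$$
\end{theorem}

\begin{proof}
Let $\nu$ be the image under $\mu$ of the measure $\omega^n/n!$. Since $0$ is a regular value, $\nu$ has a continuous density $\phi$ near the origin of $\R^3$.

At a point of $Z$, let $\xi_1,\xi_2,\xi_3$ be the velocities of the unit speed rotations about the coordinate axes. They are independent and tangent to $Z$, and $\omega(\xi_k,\cdot)=\pm d\mu_k$. So they are part of a symplectic basis $\xi_k,\eta_k,f_j,f_j'$. The map $d\mu$ sends the $\eta_k$ to the standard basis of $\R^3$, up to sign, while the $f_j,f'_j$ are tangent to $Z$ and project to a symplectic basis for $\omega_r$. The Haar measure of $SO(3)$ normalized by the $\xi_k$ has mass $2\pi\cdot4\pi$. Integrating over $Z$ therefore gives
$$\phi(0)=8\pi^2\vol M(r).$$

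By Archimedes' theorem, the height of a uniform point on a sphere of radius $\rho$ is uniform on $[-\rho,\rho]$. We use this twice to compute the density $\psi$ of the height under $\nu$. First, $\nu$ is rotation invariant, so for small $t$
$$\psi(t)=\int_{|y|>|t|}\frac{d\nu(y)}{2|y|}=\psi(0)-\pi\phi(0)\,t^2+o(t^2).$$
Second, the height of $\mu(u)$ is the sum of the heights of the $r_iu_i$. So $\psi$ is the convolution of the $n$ functions $2\pi\big(\mathbf 1_{t<r_i}-\mathbf 1_{t<-r_i}\big)$, namely
$$\psi(t)=\frac{(2\pi)^n}{(n-1)!}\sum_I(-1)^{n-|I|}\max\big(\eps_I(r)-t,\,0\big)^{n-1}.$$
Near $t=0$ only the long sets contribute. Comparing the coefficients of $t^2$ gives the formula.
\end{proof}

\section{A Bundle of Hemispheres}\label{cells}

\begin{prop}\label{extend}
The restriction $H^k(X)\to H^k(A)$ is surjective for even $k$.
\end{prop}

\begin{proof}
By (a), it suffices to show that $H^{\rm odd}_c(X\setminus A)=0$. Consider
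$$U=\{(u,v)\in X\times S^2\mid \langle\mu(u),v\rangle>0\}.$$
It projects onto $X\setminus A$, and the fiber over $u$ is the open hemisphere around the direction of $\mu(u)$. Central projection identifies $U$ with the oriented plane bundle with fibers $\mu(u)^\perp$. By (b), it now suffices to show that $H^{\rm odd}_c(U)=0$.

For $I\subseteq\{1,\ldots,n\}$ let
$$U_I=\{(u,v)\in U\mid u_i=-v \text{ exactly when } i\notin I\}.$$
We claim that $U_I$ is empty or homeomorphic to $\R^{2|I|}$.

Let $g_v$ be the half-turn about the axis $v+N$ if $v\neq -N$, and about a fixed horizontal axis if $v=-N$. It exchanges $v$ and $N$. Put $w_i=g_vu_i$ for $i=1,\ldots,n$. Since $u_n=N$ we have $w_n=v$, so $(u,v)\mapsto w$ is a bijection $X\times S^2\to(S^2)^n$, with inverse $v=w_n$, $u_i=g_{w_n}w_i$. On $U_I$ we have either $v\neq-N$ everywhere (if $n\in I$) or $v=-N$ everywhere (if $n\notin I$), and in both cases $g_v$ is continuous in $v$. As $\langle u_i,v\rangle=\langle w_i,N\rangle$, we obtain a homeomorphism
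$$U_I\simeq\Big\{w\in(S^2)^n\;\Big|\; w_i=-N\text{ exactly when }i\notin I,\ \ \sum_i r_i\langle w_i,N\rangle>0\Big\}.$$
Parametrize $S^2\setminus\{-N\}\subset\C\times\R$ by the disc $|\zeta|^2<2$, through
$\zeta\mapsto\big(\sqrt{2-|\zeta|^2}\,\zeta,\;1-|\zeta|^2\big)$. Then
$$U_I\simeq\Big\{\zeta\in\C^I\;\Big|\;|\zeta_i|^2<2\text{ for all }i\in I,\ \ \sum_{i\in I}r_i|\zeta_i|^2<\eps_I(r)\Big\}.$$
This is an open convex subset of $\C^I$, and the claim follows. In particular $H^{\rm odd}_c(U_I)=0$.

List all subsets $I_1,I_2,\ldots$ in order of nondecreasing cardinality. Each condition $u_i=-v$ is closed, so each union $F_j=U_{I_1}\cup\cdots\cup U_{I_j}$ is closed in $U$. Applying (a) to $F_{j-1}\subseteq F_j$ shows inductively that $H^{\rm odd}_c(F_j)=0$. The last $F_j$ is $U$.
\end{proof}

\section{The Cohomology Ring}\label{coho}

\subsection{Generators}

\begin{prop}\label{gen}
The classes $c_1,\ldots,c_n$ generate $H^*(M(r))$.
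\end{prop}

\begin{proof}
Let $R$ be the graded subalgebra that they generate. By the K\"unneth formula, the classes $u_i^*c_1(TS^2)$ generate $H^*(X)$. So \eqref{restr} and Proposition \ref{extend} give
\begin{equation}\label{even}
H^{\rm even}(A)=\pi^*R .
\end{equation}

Let $\alpha\in H^k(M(r))$. We claim that $\pi^*\alpha=\pi^*\beta$ for some $\beta\in R$ of degree $k$. For even $k$ this is \eqref{even}. For odd $k$, a class on $A$ of the complementary degree $2n-5-k$ is even, so it has the form $\pi^*\gamma$. Then
$$\pi^*\alpha\smile\pi^*\gamma=\pi^*(\alpha\smile\gamma)=0,$$
because $\alpha\smile\gamma$ has degree $2n-5>\dim M(r)$. Poincar\'e duality on $A$ gives $\pi^*\alpha=0$, and we take $\beta=0$.

By (c), $\alpha=\beta+c_n\smile\alpha'$ with $\alpha'\in H^{k-2}(M(r))$. By induction on $k$ we have $\alpha'\in R$, and so $\alpha\in R$.
\end{proof}

\subsection{Relations}

The rest is the argument of Guillemin and Sternberg \cite{GS}. We include a proof of the case of the Duistermaat--Heckman Theorem \cite{DH} that it requires.

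\begin{prop}\label{dh}
We have $[\omega_r]=2\pi\sum r_ic_i$. For every $s$ in the chamber $\Delta$ of $r$,
\begin{equation}\label{poly}
\vol M(s)=\int_{M(r)}\exp\Big(2\pi\sum_i s_ic_i\Big).
\end{equation}
\end{prop}

\begin{proof}
Let $P$ be the manifold of tuples $(u,a_1,\ldots,a_n)$, where $u\in Z$ and $a_i$ is a unit vector normal to $u_i$. Then $P/SO(3)\to M(r)$ is the principal $U(1)^n$-bundle of $L_1,\ldots,L_n$. Choose a connection $(\theta_1,\ldots,\theta_n)$ on it, so that $-d\theta_i$ represents $2\pi c_i$.

The Levi-Civita form $\tau_i=\langle da_i,u_i\times a_i\rangle$ of the $i$-th sphere satisfies $d\tau_i=-u_i^*\sigma$. The form $\tau=\sum r_i\tau_i$ on $P$ is invariant under $SO(3)\times U(1)^n$. Its value on the infinitesimal rotation with angular velocity $\xi$ is
$$\sum_i r_i\langle\xi\times a_i,u_i\times a_i\rangle=\langle\xi,\mu(u)\rangle=0,$$
so it descends to $P/SO(3)$. There $\tau-\sum r_i\theta_i$ is invariant and vanishes along the fibers, so it descends to $M(r)$. Its differential is $-\omega_r-\sum r_i\,d\theta_i$, which proves the first statement.

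The manifolds $M(s)$ are the fibers of the proper submersion
$$\Big\{(s,u)\in\Delta\times(S^2)^n\;\Big|\;\sum_i s_iu_i=0\Big\}\Big/SO(3)\longrightarrow\Delta .$$
As $\Delta$ is convex, this is a trivial bundle by Ehresmann's theorem. The $L_i$ are defined on its total space and $\omega_s$ varies continuously, so a trivialization identifies $M(s)$ with $M(r)$ preserving the $c_i$ and the orientation. Now \eqref{poly} follows from the first statement applied to $s$.
\end{proof}

Thus on $\Delta$ the volume is a homogeneous polynomial $V(s)$ of degree $n-3$. By definition, $\Ann(\vol M(r))$ is the ideal of those $Q\in\C[x_1,\ldots,x_n]$ for which $Q(\partial/\partial s_1,\ldots,\partial/\partial s_n)V$ is the zero polynomial.

\begin{theorem}[Mandini \cite{M}]\label{final}
For every generic $r\in\R^n_+$, the classes $c_1,\ldots,c_n$ generate the cohomology ring of $M(r)$, and $x_i\mapsto c_i$ induces an isomorphism
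$$\C[x_1,\ldots,x_n]/\Ann(\vol M(r))\;\simeq\;H^*(M(r),\C).$$
\end{theorem}

\begin{proof}
The map $Q\mapsto Q(c)$ is surjective by Proposition \ref{gen}. Differentiating \eqref{poly} gives
$$Q(\partial/\partial s)V=\int_{M(r)}Q(2\pi c)\,\exp\Big(2\pi\sum_i s_ic_i\Big).$$
This polynomial in $s$ vanishes if and only if $Q(2\pi c)$ pairs to zero with every monomial in the $c_i$. These monomials span $H^*(M(r))$, so by Poincar\'e duality this means that $Q(2\pi c)=0$. Separating degrees, this is equivalent to $Q(c)=0$.
\end{proof}

\begin{remark}
The same proof shows that the $c_i$ generate over $\Z[\frac12]$, as was found in \cite[Section 7]{HK}. Over this ring $c_1(TS^2)$ still generates $H^2(S^2)$, so \eqref{even} holds. The cells of Section \ref{cells} show that $H^*_c(X\setminus A)$ is free, and $H^{\rm odd}(A)$ injects into it by (a). So $H^{\rm odd}(A)$ has no torsion, and the vanishing of $\pi^*$ in odd degrees follows from its vanishing over $\C$.
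\end{remark}

\subsection{An example}

In the chamber of $r=(1,1,1,1,1)$ the long sets are those with at least three elements, and Theorem \ref{volume} gives
$$V(s)=2\pi^2\Big(-3\sum_i s_i^2+2\sum_{i<j}s_is_j\Big).$$
By \eqref{poly}, $\int c_i^2=-3$ and $\int c_ic_j=1$ for $i\neq j$. This matrix has eigenvalues $1$ and $-4$, so there are no linear relations among the $c_i$. The quadratic relations are spanned by the $x_i^2+3x_jx_k$ with $j\neq k$, and $H^*(M(r),\C)$ is the quotient of $\C[x_1,\ldots,x_5]$ by these and by all cubic monomials. Its even Betti numbers are $1,5,1$.

\end{document}
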